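\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Pband}{\mathcal{P}^{=}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\begin{document}

\title{Balance, Fill, Project---A Short Route to the Least Favorable
Densities of the Band Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Fau\ss{} and Zoubir that the
solutions of two fixed-point equations are least favorable for Kassam's
density band model, and that a solution always exists. First, stochastic
dominance is read off the equations, without duality or $f$-divergences. A
solution is then constructed without iteration: one scalar equation balances
the two bands, after which at most one projection onto each band is needed.
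The lower bounds may vanish and the upper bounds may be infinite. Finally, it
is determined exactly when the likelihood ratio can be extended to points at
which both densities are zero.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{minimax} robust test decides between two sets of
distributions so that its worst-case error is as small as possible. For some
sets, a single pair of distributions represents the worst case for every
threshold and every sample size. Such a pair is called \emph{least
favorable}, and its likelihood ratio test solves the robust problem.

Huber found least favorable pairs for $\varepsilon$-contaminated
distributions in 1965 \cite{Huber1965}, and Huber and Strassen later
developed a general theory based on capacities \cite{Huber1973}. The
\emph{band model}, in which each density is bounded from below and from
above, is due to Kassam \cite{Kassam1981} and was also studied by Hafner
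\cite{Hafner1993}. Kassam's solution, as summarized in \cite{Fauss2016},
comprises four cases and six constants. Fau\ss{} and Zoubir
\cite[Theorem~4]{Fauss2016} condensed it into two fixed-point equations with
two constants; see also the survey \cite{Fauss2021}. Later work derives
optimality conditions for general convex functionals over bands
\cite{Fauss2018}. G\"ul \cite{Gul2026} obtains the least favorable densities
from the Lagrangian conditions of an asymptotic problem, and transfers them to
finite samples provided that a finite-sample solution exists.

The theorem of Fau\ss{} and Zoubir is short, but its proof has many parts. A
weighted error sum is bounded by Lagrangian duality, and the bound is shown to
be attained in four cases. An integral representation of $f$-divergences and
Theorem~6.1 of \cite{Huber1973} then lead to stochastic dominance. Existence
rests on the convergence of an infinite sequence of alternating projections.

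This paper proves both parts of the theorem using only the intermediate value
theorem and monotone and dominated convergence. For the first part, we return
to the direct comparison of probabilities that Huber \cite{Huber1965} used for
contaminated distributions, and apply it to the equations instead of their
explicit solutions. The main contribution concerns the second part. We show
that, from a starting point determined by one scalar equation, the projections
reach a fixed point in a single step. To our knowledge, this argument is new.
The densities it produces are of the types known from
\cite{Kassam1981,Fauss2016}.

Sections~\ref{sec:fundamentals} and~\ref{sec:model} fix the optimality
criterion and the model. Section~\ref{sec:lfds} states the theorem and proves
its first part, and Section~\ref{sec:construction} proves the second. The
remaining sections are not needed for the proof:
Section~\ref{sec:discussion} compares it with the original one and treats
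common zeros of the densities, and Section~\ref{sec:examples} gives two
examples.

\emph{Notation}: The density of a distribution $P$ is written $p$.
Throughout, $i\in\{0,1\}$ and $j=1-i$. All functions are measurable, and
relations between them hold almost everywhere. We set $x/0=\infty$ for $x>0$
and $1/\infty=0$. The ratio $0/0$ is undefined and satisfies no inequality.

\section{The Criterion for Least Favorable Distributions}
\label{sec:fundamentals}

All distributions are taken to have densities with respect to a
$\sigma$-finite measure $\mu$ on a measurable space
$(\Omega,\mathcal{F})$.\footnote{Since $\Omega$ carries no topology, we read
the continuity with respect to $\mu$ assumed in \cite{Fauss2016} as absolute
continuity. The assumption of $\sigma$-finiteness costs nothing in
Theorem~\ref{th:main}. If $\mu$ is arbitrary and the two bands contain
densities $p_0$ and $p_1$, carry out the construction on the $\sigma$-finite
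set $\{p_0+p_1>0\}$ and put $q_0=q_1=0$ elsewhere.}
Let the hypotheses be given by two sets $\mathcal{P}_0$ and $\mathcal{P}_1$ of
such distributions. As in \cite[Theorem~1]{Fauss2016}, the criterion is
\emph{stochastic dominance}: a pair
$(Q_0,Q_1)\in\mathcal{P}_0\times\mathcal{P}_1$ with likelihood ratio
$\ell=q_1/q_0$ is least favorable if
\begin{equation}
  \label{eq:dominance}
  \begin{aligned}
    P_0[\ell>\eta]    &\leq Q_0[\ell>\eta],\\
    P_1[\ell\leq\eta] &\leq Q_1[\ell\leq\eta]
  \end{aligned}
\end{equation}
whenever $P_0\in\mathcal{P}_0$, $P_1\in\mathcal{P}_1$ and $\eta\geq0$. This is
the property from which Huber \cite{Huber1965} deduced minimax optimality for
every sample size.

The ratio $\ell$ is undefined on
\begin{equation*}
  N=\{q_0=q_1=0\},
\end{equation*}
so that neither event in \eqref{eq:dominance} meets $N$. No value is assigned
to $\ell$ on this set in \cite{Fauss2016}. Section~\ref{sec:discussion}
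settles when one can be assigned.

\section{The Band Model}
\label{sec:model}

The hypotheses of the band model are
\begin{equation*}
  \Pband_i=\{P : p'_i\leq p\leq p''_i\},
\end{equation*}
where $0\leq p'_i\leq p''_i\leq\infty$ and
\begin{equation*}
  \int p'_i\dmu\leq1\leq\int p''_i\dmu\leq\infty.
\end{equation*}
Nothing else is assumed about the bounds. We write
$\varepsilon_i=1-\int p'_i\dmu$ and abbreviate the clipping of a function
$f\geq0$ to band $i$ by
\begin{equation*}
  [f]_i=\min\{p''_i,\max\{f,p'_i\}\}.
\end{equation*}
Clipping is continuous and nondecreasing in $f$, and
\begin{equation}
  \label{eq:clip_bound}
  p'_i\leq[f]_i\leq p'_i+f.
\end{equation}
Moreover, if $p'_i\leq q\leq p''_i$, then $q=[f]_i$ is equivalent to
\begin{equation}
  \label{eq:clip_sign}
  q=p''_i \text{ on } \{f>q\}, \qquad q=p'_i \text{ on } \{f<q\}.
\end{equation}

\section{Least Favorable Distributions Under Band Uncertainty}
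\label{sec:lfds}

\subsection{The Fixed-Point Equations}

\begin{theorem}[Theorem~4 in \cite{Fauss2016}]
  \label{th:main}
  Let $(Q_0,Q_1)\in\Pband_0\times\Pband_1$, and suppose that
  \begin{equation}
    \label{eq:fixed_point}
    \begin{aligned}
      q_0&=[c_0(\alpha q_0+q_1)]_0,\\
      q_1&=[c_1(q_0+\alpha q_1)]_1
    \end{aligned}
  \end{equation}
  with $\alpha\geq0$ and $c_0,c_1\in[0,1/\alpha]$. Then $(Q_0,Q_1)$ is least
  favorable. For any two bands and every $\alpha>0$, there are a pair and
  constants with these properties.
\end{theorem}

We begin by eliminating $\alpha$. Let $f\geq0$ be integrable. A probability
density $q$ in band $i$ is called a \emph{projection of $f$ with gain
$\gamma\in[0,\infty]$} if
\begin{subequations}
  \label{eq:projection}
  \begin{align}
    q&=p''_i \quad\text{on } \{q/f<\gamma\}, \label{eq:projection_upper}\\
    q&=p'_i  \quad\text{on } \{q/f>\gamma\}. \label{eq:projection_lower}
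  \end{align}
\end{subequations}
For finite $\gamma$, this means $q=[\gamma f]_i$, by \eqref{eq:clip_sign}. For
$\gamma=\infty$, it means $q=p''_i$ on $\{f>0\}$. Conditions of this threshold
form also appear in \cite[Theorem~1]{Fauss2018}.

Put $\gamma_i=c_i/(1-\alpha c_i)\in[0,\infty]$. The function
\begin{equation*}
  c_i(\alpha q_i+q_j)-q_i=c_iq_j-(1-\alpha c_i)q_i
\end{equation*}
is positive exactly on $\{q_i/q_j<\gamma_i\}$ and negative exactly on
$\{q_i/q_j>\gamma_i\}$. By \eqref{eq:clip_sign}, the equations
\eqref{eq:fixed_point} therefore say that \emph{each $q_i$ is a projection of
$q_j$ with gain $\gamma_i$}.\footnote{If $c_i=\infty$ is admitted for
$\alpha=0$, then \eqref{eq:fixed_point} implies this statement with
$\gamma_i=\infty$, whatever value is given to $\infty\cdot0$.}
In terms of $\ell$, they read
\begin{equation}
  \label{eq:thresholds}
  \begin{aligned}
    q_0&=p''_0 \text{ on } \{\ell>1/\gamma_0\}, &
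    q_0&=p'_0  \text{ on } \{\ell<1/\gamma_0\},\\
    q_1&=p''_1 \text{ on } \{\ell<\gamma_1\}, &
    q_1&=p'_1  \text{ on } \{\ell>\gamma_1\}.
  \end{aligned}
\end{equation}

\subsection{Proof of Stochastic Dominance}
\label{ssec:dominance}

Let $P_i\in\Pband_i$ and $A\in\mathcal{F}$. If $q_i=p''_i$ on $A$, then
$P_i(A)\leq Q_i(A)$. If $q_i=p'_i$ outside $A$, the same inequality follows by
taking complements. We check that one of the two conditions holds for each
event in \eqref{eq:dominance}, using \eqref{eq:thresholds} and the fact that
$q_i=p'_i=0$ on $N$.

For $A=\{\ell>\eta\}$, we have $q_0=p''_0$ on $A$ if $\eta\geq1/\gamma_0$, and
$q_0=p'_0$ outside $A$ if $\eta<1/\gamma_0$. For $A=\{\ell\leq\eta\}$, we have
$q_1=p''_1$ on $A$ if $\eta<\gamma_1$, and $q_1=p'_1$ outside $A$ if
$\eta\geq\gamma_1$. This proves the first part of Theorem~\ref{th:main}.
\hfill$\square$

\section{Construction of the Least Favorable Densities}
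\label{sec:construction}

For $\alpha>0$, the map $c\mapsto c/(1-\alpha c)$ takes $[0,1/\alpha]$ onto
$[0,\infty]$. It thus suffices to find two densities that are projections of
each other, with arbitrary gains. Two facts about normalization are needed.

\begin{lemma}
  \label{lm:normalization}
  (a) If $w\colon\Omega\to[0,\infty]$ and $m$ is a real number with
  $0\leq m\leq\int w\dmu$, then some function $0\leq v\leq w$ has integral
  $m$.
  (b) Every integrable $f\geq0$ has a projection onto each band.
\end{lemma}

Part (b) is a variant of \cite[Lemma~1]{Fauss2016}. Both parts are proved in
Appendix~\ref{apx:normalization}.

If $\varepsilon_j=0$ for some $j$, then $q_j=p'_j$ is a projection of any
density with gain zero, and we take for $q_i$ a projection of $q_j$. From now
on, let $\varepsilon_0,\varepsilon_1>0$.

\emph{Step 1: Balance.}
For $\lambda>0$, let
\begin{align*}
  r_0&=[\lambda p'_1]_0, & d_0&=1-\int r_0\dmu,\\
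  r_1&=[p'_0/\lambda]_1, & d_1&=\lambda\Bigl(1-\int r_1\dmu\Bigr).
\end{align*}
By \eqref{eq:clip_bound} and dominated convergence, $d_0$ and $d_1$ are
continuous in $\lambda$, and
\begin{align*}
  \varepsilon_0-\lambda(1-\varepsilon_1)&\leq d_0\leq\varepsilon_0,\\
  \lambda\varepsilon_1-(1-\varepsilon_0)&\leq d_1\leq\lambda\varepsilon_1.
\end{align*}
Hence $\varepsilon_0-\lambda\leq d_0-d_1\leq1-\lambda\varepsilon_1$. The
intermediate value theorem yields a
$\lambda\in[\varepsilon_0,1/\varepsilon_1]$ with
\begin{equation}
  \label{eq:balance}
  d_0=d_1=:d.
\end{equation}
Fix this $\lambda$, and write $\lambda_0=\lambda$ and $\lambda_1=1/\lambda$.

\emph{Step 2: Fill.}
At each point of $\Omega$, consider the intervals $[p'_0,p''_0]$ and
$[\lambda p'_1,\lambda p''_1]$. Let $w\in[0,\infty]$ be the length of their
intersection, with $w=0$ if it is empty. Take $v=w$ if $d>\int w\dmu$, and
$v=0$ if $d<0$. Otherwise, use Lemma~\ref{lm:normalization}(a) to choose
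$0\leq v\leq w$ with integral $d$. Define the integrable functions
\begin{equation*}
  u_0=r_0+v, \qquad u_1=r_1+v/\lambda.
\end{equation*}
Where the intervals meet, $r_0=\lambda r_1$ is the left end of their
intersection, so $u_0=\lambda u_1$ lies in both. Where they do not meet, $u_0$
and $\lambda u_1$ are the two endpoints that face each other. In either event,
\begin{equation}
  \label{eq:closest}
  u_i=[\lambda_iu_j]_i,
\end{equation}
and \eqref{eq:balance} gives
\begin{equation*}
  1-\int u_0\dmu=\lambda\Bigl(1-\int u_1\dmu\Bigr)=d-\int v\dmu.
\end{equation*}
If $\int v\dmu=d$, then $u_0$ and $u_1$ are probability densities. They are
projections of each other by \eqref{eq:closest}, and we are done. Otherwise
$v=w$ or $v=0$, and the description of $u_0$ and $\lambda u_1$ above shows,
respectively, that
\begin{itemize}
  \item[(i)] both $u_i$ have integral less than one, and at every point at
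  least one of them equals its upper bound; or
  \item[(ii)] both $u_i$ have integral greater than one, and at every point at
  least one of them equals its lower bound.
\end{itemize}

\emph{Step 3: Project.}
By Lemma~\ref{lm:normalization}(b), $u_j$ has a projection $q_i$ onto band
$i$, with some gain $\gamma_i$. Comparison with \eqref{eq:closest} gives
$q_i\leq u_i$ if $\gamma_i\leq\lambda_i$, and $q_i\geq u_i$ if
$\gamma_i\geq\lambda_i$. This includes $\gamma_i=\infty$, for then $q_i=p''_i$
on $\{u_j>0\}$, while $u_i=p'_i$ on $\{u_j=0\}$. Since $q_i$ has integral one,
it follows that $q_i\geq u_i$ for both $i$ in case (i), and $q_i\leq u_i$ for
both $i$ in case (ii).

The density $q_i$ satisfies \eqref{eq:projection} with $f=u_j$. We claim that
it also does so with $f=q_j$. Only points with $q_j\neq u_j$ need to be
checked.

In case (i), such a point has $u_j<q_j\leq p''_j$. It is therefore $u_i$ that
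equals its upper bound, so $q_i=p''_i$ and \eqref{eq:projection_upper} holds.
Condition \eqref{eq:projection_lower} is inherited, because
$q_i/q_j>\gamma_i$ implies $q_i/u_j>\gamma_i$.

In case (ii), such a point has $u_j>q_j\geq p'_j$, so $q_i=u_i=p'_i$ and
\eqref{eq:projection_lower} holds. Condition \eqref{eq:projection_upper} is
inherited, because $q_i/q_j<\gamma_i$ implies $q_i/u_j<\gamma_i$.

Thus $q_0$ and $q_1$ are projections of each other, and Theorem~\ref{th:main}
is proved. \hfill$\square$

\section{Discussion}
\label{sec:discussion}

\subsection{Relation to the Original Proof}

Section~\ref{sec:lfds} takes the place of Theorems~2, 3 and~5 of
\cite{Fauss2016}, their Appendices~A and~B, and the four cases following
Theorem~5. Section~\ref{sec:construction} takes the place of the algorithm and
its convergence analysis in Appendix~D. As no optimizer or limit of iterates
has to be found, no compactness is required, and nonintegrable upper bounds
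need no separate treatment.

The reason that one step suffices is \eqref{eq:balance}. In general,
normalizing one density changes the projection of it onto the other band.
After balancing, $u_0$ and $u_1$ have to move in the same direction, and at
every point a bound prevents one of them from moving. The two normalizations
then do not interfere.

\subsection{Common Zeros of the Densities}

A test must assign a value to $\ell$ on $N$ if observations can fall there.
The question does not arise if $p'_0+p'_1>0$. For general bands, it has the
following answer.

\begin{proposition}
  \label{pr:extension}
  Let $(Q_0,Q_1)\in\Pband_0\times\Pband_1$ satisfy \eqref{eq:fixed_point}, and
  put $D=N\cap\{p''_0>0,\,p''_1>0\}$. The ratio $\ell$ has an extension
  $\Omega\to[0,\infty]$ satisfying \eqref{eq:dominance} if and only if
  $\mu(D)=0$ or the gains in \eqref{eq:thresholds} can be chosen with
  $\gamma_1\leq1/\gamma_0$. The pair constructed in
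  Section~\ref{sec:construction} always has such an extension.
\end{proposition}

Appendix~\ref{apx:extension} contains the proof. Suppose that one strengthens
the criterion by requiring $\ell$ to be defined everywhere. Then a least
favorable solution of \eqref{eq:fixed_point} still exists for all bands, and
the argument of Section~\ref{ssec:dominance} covers every solution that meets
the stronger criterion. The second example below shows that some solutions do
not meet it.

\section{Examples}
\label{sec:examples}

1) \emph{Contamination:} Let $p''_0=p''_1=\infty$ and
$\varepsilon_0,\varepsilon_1>0$, and let the hypotheses be disjoint. The
intervals in Step~2 always meet, so $u_0=\lambda u_1$. These functions cannot
both be normalized, since this would force $\lambda=1$ and $u_0=u_1$. Case (i)
is excluded by $w=\infty$. Hence case (ii) applies, with
$u_0=\max\{p'_0,\lambda p'_1\}$ and $\gamma_i<\lambda_i$. Step~3 gives
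\begin{equation*}
  q_0=\max\{p'_0,\gamma_0p'_1\}, \qquad q_1=\max\{p'_1,\gamma_1p'_0\},
\end{equation*}
which is Huber's pair \cite{Huber1965}.

2) \emph{Small overlap:} Let $\mu$ be the counting measure on three points,
let $p'_0=p'_1=0$, and let
\begin{equation*}
  p''_0=(1,0,\tfrac12), \qquad p''_1=(0,1,\tfrac12).
\end{equation*}
Step~1 gives $\lambda=d=1$, and Step~2 gives $u_0=u_1=(0,0,\frac12)$. Both
gains in Step~3 are infinite, and the result is
\begin{equation}
  \label{eq:example}
  q_0=(\tfrac12,0,\tfrac12), \qquad q_1=(0,\tfrac12,\tfrac12).
\end{equation}
The densities $(1,0,0)$ and $(0,1,0)$ also solve \eqref{eq:fixed_point}, with
$\alpha=c_0=c_1=1$. Their ratio is undefined at the third point, and for
$\eta=1$ both right-hand sides of \eqref{eq:dominance} are zero. Any value
assigned to the ratio at that point makes one left-hand side equal to
$\frac12$ under the densities in \eqref{eq:example}. The condition in
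Proposition~\ref{pr:extension} is therefore not automatic.

\appendices

\section{Proof of Lemma \ref{lm:normalization}}
\label{apx:normalization}

(a) If $m=\int w\dmu$, take $v=w$. Otherwise, let sets $\Omega_k$ of finite
measure increase to $\Omega$, and put $w_k=\min\{w,k\}\mathbf{1}_{\Omega_k}$.
By monotone convergence, $m<\int w_k\dmu<\infty$ for some $k$. Take
$v=m\,w_k/\int w_k\dmu$.

(b) By \eqref{eq:clip_bound} and dominated convergence,
$\int[\gamma f]_i\dmu$ is continuous in $\gamma\in[0,\infty)$. It is at most
one at $\gamma=0$. If it takes the value one, we have a projection with finite
gain. Otherwise it stays below one, and the increasing limit $g$ of
$[\gamma f]_i$ as $\gamma\to\infty$ has integral at most one and equals
$p''_i$ on $\{f>0\}$. Apply (a) with $w=p''_i-g$ and $m=1-\int g\dmu$. Then
$g+v$ is a projection with infinite gain. \hfill$\square$

\section{Proof of Proposition \ref{pr:extension}}
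\label{apx:extension}

For sufficiency, we extend $\ell$ so that \eqref{eq:thresholds} remains true;
Section~\ref{ssec:dominance} then applies unchanged. The statements about
lower bounds hold automatically on $N$. If $\gamma_1\leq1/\gamma_0$, put
$\ell=\gamma_1$ on $N$, which makes the statements about upper bounds vacuous
there. If $\mu(D)=0$, put $\ell=\infty$ on $N\cap\{p''_0=0\}$ and $\ell=0$ on
the rest of $N$, where $p''_1=0$.

For necessity, let an extension $\ell$ satisfy \eqref{eq:dominance}, and
suppose that $\mu(D)>0$. Let $s$ be the essential supremum of $\ell$ on
$\{q_0<p''_0\}$, and $t$ its essential infimum on $\{q_1<p''_1\}$. Both sets
contain $D$, so $t\leq s$. By definition, $q_0=p''_0$ on $\{\ell>s\}$ and
$q_1=p''_1$ on $\{\ell<t\}$. If $\{q_0>p'_0,\,\ell<s\}$ had positive measure,
then so would both
\begin{equation*}
  \{q_0>p'_0,\,\ell\leq\eta\} \quad\text{and}\quad \{q_0<p''_0,\,\ell>\eta\}
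\end{equation*}
for some $\eta\in[0,s)$. By Lemma~\ref{lm:normalization}(a), a small positive
mass could be moved from the first set to the second without leaving the band,
contradicting \eqref{eq:dominance}. Likewise, if $\{q_1>p'_1,\,\ell>t\}$ had
positive measure, mass could be moved from $\{q_1>p'_1,\,\ell>\eta\}$ to
$\{q_1<p''_1,\,\ell\leq\eta\}$ for some $\eta>t$. Hence \eqref{eq:thresholds}
holds with $\gamma_1=t\leq s=1/\gamma_0$.

Finally, consider the pair from Section~\ref{sec:construction}. If some
$\varepsilon_j$ is zero, then so is $\gamma_j$, and $\gamma_1\leq1/\gamma_0$.
In case (i), at every point some $q_i$ equals $p''_i$, so $\mu(D)=0$. In the
remaining cases, $\gamma_i\leq\lambda_i$ for both $i$, so that
$\gamma_1\leq1/\lambda\leq1/\gamma_0$. \hfill$\square$

\end{document}
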